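\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\e}{\epsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Cl}{\mathbf{C}\mathrm{l}}
\newcommand{\VA}{V_{\!\rho}A}
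\newcommand{\VcA}{V_{\!\rho}\mathcal{A}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Factorisation of principal $G$-spectral triples]{An elementary proof of the factorisation theorem for principal $G$-spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Ca\'ci\'c and Mesland proved that a principal $G$-spectral triple factorises in equivariant unbounded $KK$-theory, up to a remainder, into a family of cubic Dirac operators, a connection, and a basic spectral triple. We give a short proof in the same generality, allowing non-unital algebras, non-constant vertical metrics, and unbounded remainders. The main observation is that the bounded transform of the vertical Dirac operator is a norm limit of polynomials in two bounded operators whose supercommutators with the horizontal Dirac operator are locally bounded. From $KK$-theory we need only the Baaj--Julg theorem and the Connes--Skandalis description of the Kasparov product.
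\end{abstract}

\maketitle
\tableofcontents

How much analysis does it take to split a Dirac operator along a noncommutative principal bundle? On a Riemannian principal bundle, a Dirac operator is the sum of a vertical term, a horizontal term, and an endomorphism, and this sum represents a Kasparov product. Noncommutative versions were found by Brain--Mesland--Van Suijlekom~\cite{BMS} for certain circle bundles and by Forsyth--Rennie~\cite{FR} for compact Abelian Lie groups. For an arbitrary compact connected Lie group $G$, the corresponding statement is the factorisation theorem of \'Ca\'ci\'c--Mesland~\cite[Thm.~2.44]{CM}, on which their noncommutative gauge theory rests. The opposite problem, that of lifting a spectral triple from the base, is treated by Schwieger--Wagner~\cite{SW} and Wagner~\cite{Wagner}.

The proof in~\cite{CM}, which is the only one known to us in this generality, draws on several bodies of theory. The vertical cycle is built from the quantum Weil algebra, highest weight estimates, and a theorem of De Commer--Yamashita~\cite{DY}. The remainder is removed by Van den Dungen's perturbation theorem~\cite{vdD1}. The connection is an infinite frame expansion whose convergence in the Haagerup norm has to be established. Finally, the product is recognised through Kaad--Van Suijlekom's extension~\cite{KS} of Kucerovsky's criterion~\cite{Ku} to half-closed chains; further local criteria have since been given by Van den Dungen~\cite{vdD2}.

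We show that none of these tools is needed. The group supplies an operator of vertical order $-1$ that commutes with every invariant operator, namely $R=(1+\Delta)^{-1/2}$ for a fixed Casimir operator $\Delta$. If $D_v$ is the vertical Dirac operator, then $\sigma=D_vR$ is bounded, $R^2+\sigma^2$ is invertible, and
\[
	D_v(1+D_v^2)^{-1/2}=\sigma\,(R^2+\sigma^2)^{-1/2}.
\]
The right-hand side is a norm limit of polynomials in $\sigma$ and $R$. The positivity condition of Connes--Skandalis is closed under norm limits, and for these polynomials it comes down to the Leibniz rule.

\subsection*{Overview of results}
In \S\ref{sec:top} we prove the formula above and deduce that the orbitwise cubic Dirac operator $S$ defines an unbounded $KK^G$-cycle. In \S\ref{sec:riem} we construct the horizontal Dirac operator $D_h$, its restriction $T$ to invariant vectors, and the connection $\nabla$, which is just the restriction of $[D_h,\cdot\,]$ to invariant vectors. This leads to Theorem~\ref{thm:main}: for a principal $G$-spectral triple $(\cA,H,D;U)$ with remainder $Z$,
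\[
	(\cA,H,D-Z;U)\cong(\cA,X,S,\nabla)\hot_{\cB}(\cB,H^G,T),\qquad [D]=[S]\hot_B[T].
\]
This is \cite[Thm.~2.44]{CM} together with the equality of classes obtained there from \cite[Thm.~2.9]{CM}. The identity $1\hot_\nabla T=D_h$ is checked in~\cite{CM} on the algebraic tensor product; we also show that this subspace is a core, so that the identity holds between self-adjoint operators. The appendices state the two theorems that we quote and prove two short lemmas about operators.

The definitions and the statement of the theorem are due to \'Ca\'ci\'c--Mesland, but no result of~\cite{CM} is used. Several supporting steps are familiar devices, which we credit where they occur.

\subsection*{Notation}
Throughout, $G$ is a compact connected Lie group of dimension $m$ with normalised Haar measure. We fix an $\Ad$-invariant inner product on its Lie algebra $\fg$ and an orthonormal basis $\{\e_i\}$ with dual basis $\{\e^i\}$; repeated indices for these bases are summed. Algebras and modules are $\mathbf{Z}_2$-graded with grading $\gamma$, and $[\cdot,\cdot]$ is the supercommutator. Representations are graded and non-degenerate, approximate units consist of even positive contractions, and a product of subspaces means the linear span of products. Generators of the Clifford algebras $\Cl_n$ and $\Cl(\fg^*)$ are odd and skew-adjoint with square $-1$. An operator is \emph{$n$-odd} if it is odd and supercommutes with $\Cl_n$. For $n\geq m$ we fix a decomposition $\Cl_n=\Cl_m\hot\Cl_{n-m}$.

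For an odd self-adjoint regular operator $L$, put $F_L=L(1+L^2)^{-1/2}$. Let $\Lip(L)$ be the Banach $*$-algebra of adjointable operators $y$ that preserve $\Dom L$ and have $[L,y]$ bounded, with norm $\norm{y}+\norm{[L,y]}$; membership can be tested on a core. Since closed subspaces of a Hilbert space are weakly closed, the following holds for a closed Hilbert space operator $L$ and a subspace $\cG\subset\Dom L$ that is closed in the graph norm:
\begin{equation}\label{eq:weak}\tag{$\dagger$}
	\xi_k\in\cG,\quad \xi_k\to\xi,\quad \sup_k\norm{L\xi_k}<\infty\quad\Longrightarrow\quad \xi\in\cG.
\end{equation}

Let $U$ be a strongly continuous representation of $G$ by even unitaries on a Hilbert module $E$. By the Peter--Weyl theorem, the projections $P_\pi=d_\pi\int_G\overline{\chi_\pi(g)}U_g\,\du g$, $\pi\in\widehat G$, are mutually orthogonal with strong sum $1$. Write $E_\pi=P_\pi E$, let $E^\alg$ be the algebraic sum of the $E_\pi$, and let $P$ be the projection onto $E^G$. The operators $\partial_i=\du U(\e_i)$ are defined on the space $E^1\supset E^\alg$ of $C^1$ vectors and commute with each $P_\pi$. On $E_\pi$ they are bounded and skew-adjoint, and $\Delta=-\partial_i\partial_i$ is a scalar $\lambda_\pi\geq0$. These scalars are the eigenvalues of the Laplacian of $G$, so $\lambda_\pi\to\infty$. Hence
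\[
	R=\sum_{\pi}(1+\lambda_\pi)^{-1/2}P_\pi
\]
converges in norm, and each $\partial_iR$ extends to a contraction. If $E$ is a Hilbert space, then $P_\pi$, $R$, and $\partial_iR$ lie in $U(G)''$, and so commute with every $G$-invariant self-adjoint operator.

\section{Topological principal bundles}\label{sec:top}

On a classical principal bundle, the orbitwise Dirac operators define a $KK$-class because they are elliptic and the action is free. We treat these two properties in turn. Fix a separable $G$-$C^*$-algebra $(A,\alpha)$, and write $\partial_i(a)=\du\alpha(\e_i)(a)$ for $a$ in the algebra $A^1$ of $C^1$ vectors.

\subsection{Equivariant cycles and vertical metrics}

\begin{definition}
Let $B$ be a separable $C^*$-algebra with trivial $G$-action. An \emph{unbounded $KK^G_n$-cycle} $(\cA,E,L;U)$ for $(A,B)$ consists of:
\begin{enumerate}
\item a countably generated Hilbert $B$-module $E$ with a representation $U$ of $G$ as above and a covariant representation of $\Cl_n\hot A$, where $G$ fixes $\Cl_n$;
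\item a $G$-invariant $*$-subalgebra $\cA\subset A^1$, dense in $A$, with $\cA^G$ dense in $A^G$;
\item an $n$-odd $G$-invariant self-adjoint regular operator $L$ with $\cA\subset\Lip(L)$, $\cA(L+\iu)^{-1}\subset\bK(E)$, and $\Dom L\cap\cA E\subset E^1$.
\end{enumerate}
It is \emph{complete} if it is equipped with an approximate unit $\{\phi_k\}\subset\cA^G$ for $A$ such that $\sup_k\norm{[L,\phi_k]}<\infty$. It is an \emph{$n$-multigraded $G$-spectral triple} if $B=\bC$ and the representation is faithful.
\end{definition}

By Theorem~\ref{thm:BJ}, $(E,F_L)$ defines a class $[L]\in KK^G_n(A,B)=KK^G(\Cl_n\hot A,B)$.

\begin{definition}[\'Ca\'ci\'c--Mesland~\cite{CM}]
A \emph{vertical metric} is a positive invertible symmetric $m\times m$ matrix $\rho=(\rho^{ij})$ that commutes with the coadjoint action and whose entries are self-adjoint, even, invariant, central multipliers of $A$. We write $\rho^{-1}=(\rho_{ij})$ and let $\cM(\rho)$ be the unital algebra generated by $(\det\rho^{1/2})^{-1}$ and the entries of $\rho^{1/2}$.

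A \emph{vertical Clifford action} on a covariant representation $E$ of $\Cl_n\hot A$, $n\geq m$, is an equivariant linear map $c:\fg^*\to\bL(E)$ such that the operators $c^i=c(\e^i)$ are odd and skew-adjoint, supercommute with $\Cl_n\hot A$, and satisfy $[c^i,c^j]=-2\rho^{ij}$.
\end{definition}

By Gelfand duality, $\rho$ is a continuous family of invariant inner products on $\fg^*$. By Cramer's rule, $\cM(\rho)$ contains the entries of $\rho^{\pm1/2}$ and $\rho^{\pm1}$. The \emph{vertical algebra} is
\[
	\VA=\Cl_m\hot\Cl(\fg^*)\hot A
\]
with the diagonal $G$-action and the distinguished multipliers $c^i=(\rho^{1/2})^{ij}\e^j$. A vertical Clifford action on $E$ yields a covariant representation of $\VA$ through $\e^i\mapsto(\rho^{-1/2})_{ij}c^j$, under which the two meanings of $c^i$ agree.

\begin{remark}\label{rem:faithful}
For any graded $C^*$-algebra $A'$, a representation of $\Cl_N\hot A'$ that is faithful on $A'$ is faithful: repeated supercommutators with Clifford generators turn a non-zero element of the kernel into a non-zero element of $A'$. In particular, $\VA$ is isomorphic to the algebra of operators on vertical forms that bears this name in~\cite{CM}.
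\end{remark}

\subsection{Vertical analysis at order zero}

Let $E$ carry a vertical Clifford action, and put
\[
	t=-\tfrac16\,\rho_{il}\,\ip{\e_l}{[\e_j,\e_k]}\,c^ic^jc^k.
\]
This operator is odd and invariant, and it is self-adjoint because its coefficients are self-adjoint and totally antisymmetric in $i,j,k$. The orbitwise version of Kostant's \emph{cubic Dirac operator}~\cite{Kostant} is the closure $S$ of $c^i\partial_i+t$ on $E^\alg$.

\begin{proposition}\label{prop:vertical}
The operator $S$ is $n$-odd, invariant, self-adjoint, regular, and bounded on each $E_\pi$. The operator
\begin{equation}\label{eq:sigma}
	\sigma=SR=c^i(\partial_iR)+tR
\end{equation}
is bounded and self-adjoint and commutes with $R$, the operator $W=R^2+\sigma^2$ is invertible, and
\begin{equation}\label{eq:F}
	(1+S^2)^{-1/2}=RW^{-1/2},\qquad F_S=\sigma W^{-1/2}.
\end{equation}
Moreover, $S=c^i\partial_i+t$ on $\Dom S=E^1$, and $[S,a]=c^i\partial_i(a)$ for $a\in A^1$.
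\end{proposition}

\begin{proof}
The commutator $[\partial_i,c^j]=c(\ad^*_{\e_i}\e^j)$ is bounded and vanishes when $i=j$. Hence the invariant operator $c^i\partial_i+t$ restricts to a bounded self-adjoint operator on each $E_\pi$. Being the direct sum of these restrictions, $S$ is self-adjoint and regular, and the claims about $\sigma$ follow.

Since $[\partial_i,\partial_j]$ is a linear combination of the $\partial_l$, the Clifford relations give
\[
	S^2=-\rho^{ij}\partial_i\partial_j+b^i\partial_i+b
\]
on $E^\alg$, with $b^i$ and $b$ bounded. Choose $\delta>0$ with $\rho\geq\delta$. On $E_\pi$ we have $-\rho^{ij}\partial_i\partial_j=\partial_i^*\rho^{ij}\partial_j\geq\delta\lambda_\pi$, so that
\[
	S^2\geq\delta\lambda_\pi-C(1+\lambda_\pi)^{1/2}
\]
with $C$ independent of $\pi$. Thus $W|_{E_\pi}=(1+S^2)/(1+\lambda_\pi)$ is at least $\delta/2$ for all but finitely many $\pi$, and it is at least $(1+\lambda_\pi)^{-1}$ for every $\pi$. So $W$ is invertible, and \eqref{eq:F} holds because it holds on each $E_\pi$.

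By \eqref{eq:F}, $\Dom S=RE$. For $\xi\in RE$, the partial sums of $\sum_\pi P_\pi\xi$ converge together with their images under each $\partial_i$, so $\xi\in E^1$. For $\xi\in E^1$, the same convergence holds and shows that $\xi\in\Dom S$ with $S\xi=(c^i\partial_i+t)\xi$. The formula for $[S,a]$ is now the Leibniz rule.
\end{proof}

\subsection{The vertical cycle of a principal action}

From now on, $(A,\alpha)$ is \emph{principal} in the sense of Ellwood~\cite{Ellwood}: the functions $g\mapsto\alpha_g(x)y$ with $x,y\in A$ span a dense subspace of $C(G,A)$. We use this only through the next lemma, which is the computation behind Rieffel's notion of saturation~\cite{Rieffel}; cf.\ Wahl~\cite[\S9]{Wahl}.

\begin{lemma}\label{lem:free}
Let $\cA\subset A$ be a dense $*$-subalgebra. In any covariant representation, $aP_\pi$ lies in the norm closure of $\cA P\cA$ for all $a\in A$ and $\pi\in\widehat G$.
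\end{lemma}

\begin{proof}
By taking adjoints, we see that the functions $g\mapsto x\alpha_g(y)$ with $x,y\in\cA$ span a dense subspace of $C(G,A)$. The contraction $h\mapsto\int_Gh(g)U_g\,\du g$ sends such a function to $xPy$, and it sends $d_\pi\overline{\chi_\pi}\,a$ to $aP_\pi$.
\end{proof}

Put $B=(\VA)^G$, and let $X=L^2_v(\VA)$ be the completion of $\VA$ for the $B$-valued inner product $\ip{x}{y}=\int_G\alpha_g(x^*y)\,\du g$. It is separable, and left multiplication gives it a vertical Clifford action with $n=m$. Henceforth $S$ denotes the cubic Dirac operator on $X$.

\begin{proposition}\label{prop:cycle}
With the $G$-action induced by $\alpha$, the triple $(A^1,X,S)$ is an unbounded $KK^G_m$-cycle for $(A,B)$. The operator $S$ supercommutes with $A^G$, and $[S]$ does not depend on $\rho$.
\end{proposition}

\begin{proof}
On $X$, the operator $xPy$ is the rank-one operator $\omega\mapsto x\ip{y^*}{\omega}$. By Lemma~\ref{lem:free}, each $aP_\pi$ is compact, and hence so are $aR$ and $a(1+S^2)^{-1/2}=aRW^{-1/2}$. The other properties of $S$ are contained in Proposition~\ref{prop:vertical}. Finally, $X$ does not depend on $\rho$, and by \eqref{eq:sigma} and \eqref{eq:F}, $F_S$ is norm-continuous along the path of metrics $(1-s)+s\rho$, $s\in[0,1]$.
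\end{proof}

\section{Riemannian principal bundles}\label{sec:riem}

Classically, the horizontal Dirac operator determines both the Dirac operator of the base and the principal connection by restriction to invariant sections. The same restriction works here. Fix a complete $n$-multigraded $G$-spectral triple $(\cA,H,D;U)$ for $A$, with $n\geq m$ and approximate unit $\{\phi_k\}$, and put
\[
	\cD=\Dom D\cap\cA H\subset H^1.
\]
This is a core for $D$, by \eqref{eq:weak} applied to $\phi_k\xi$ for $\xi\in\Dom D$.

\subsection{Connections and correspondences}

We first recall from~\cite[\S2.1]{CM} what is to be constructed. Let $(\cB,H_0,T)$ be a complete $(n-m)$-multigraded spectral triple for $B$ with trivial $G$-action, and let $\Omega^1_T$ be the norm closure of $B[T,\cB]$. The Haagerup tensor product $X\hot^h_B\Omega^1_T$ is recalled in Appendix~\ref{app:haagerup}. A \emph{Hermitian connection} is a linear map $\nabla:\cX\to X\hot^h_B\Omega^1_T$ on a dense $\cB$-submodule $\cX\subset X$ that is odd and satisfies
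\begin{equation}\label{eq:connection}
\begin{aligned}
	\nabla(xb)&=\nabla(x)b+\gamma(x)\otimes[T,b],\\
	[T,\ip{x}{y}]&=\ip{\gamma(x)}{\nabla(y)}-\ip{\nabla(\gamma(x))}{y}
\end{aligned}
\end{equation}
for $x,y\in\cX$ and $b\in\cB$. If $B$ is not unital, $x\otimes[T,b]$ is defined by inserting an approximate unit of $B$ between the factors. We let $1\hot_\nabla T$ be the closure of $x\otimes\xi\mapsto\gamma(x)\otimes T\xi+\nabla(x)\xi$ on $\cX\otimes^\alg_\cB\Dom T$.

\begin{definition}[{\'Ca\'ci\'c--Mesland~\cite[Def.~2.8]{CM}}]
The data $(\cA,X,S,\nabla)$ form a \emph{$G$-correspondence} from $(\cA,H,D;U)$ to $(\cB,H_0,T)$ if the following hold.
\begin{enumerate}
\item[(C1)] $(\cA,X,S)$ is an unbounded $KK^G_m$-cycle, and $[S,\phi_k]=0$ for all $k$.
\item[(C2)] $\nabla$ is an equivariant Hermitian connection, and $\cA\cX\subset\cX\subset\Dom S$.
\item[(C3)] The space $\cN=\Dom(S\hot1)\cap\Dom(1\hot_\nabla T)$ is dense and preserved by each $\phi_k$. For all $k$ and $\varepsilon>0$ there is a constant $C$ such that, for $\xi\in\cN$,
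\[
	2\,\lvert\re\ip{(S\hot1)\phi_k\xi}{(1\hot_\nabla T)\phi_k\xi}\rvert\leq\varepsilon\norm{(S\hot1)\phi_k\xi}^2+C\norm{\xi}^2.
\]
\item[(C4)] There is an equivariant unitary $X\hot_BH_0\cong H$ of $\Cl_n\hot A$-modules under which $\Dom D\cap\phi_kH\subset\Dom(S\hot1)$ for all $k$, the space $\Dom D\cap\cN$ is dense, and $Y=D-S\hot1-1\hot_\nabla T$ has $Ya$ bounded for all $a\in\cA$ and $\sup_k\norm{[Y,\phi_k]}<\infty$.
\end{enumerate}
\end{definition}

\subsection{The horizontal Dirac operator}

Call an operator $K$ on $\cD$ \emph{locally bounded} if $Ka$ is bounded on $\cD$ for every $a\in\cA$.

\begin{definition}[{cf.\ \'Ca\'ci\'c--Mesland~\cite[\S2.2]{CM}}]\label{def:geometry}
A \emph{vertical geometry} $(\rho,c)$ is a vertical metric and a vertical Clifford action on $H$ such that $\cM(\rho)\cA\subset\cA$, both $\cM(\rho)$ and $c(\fg^*)$ preserve $\cD$, and the operators
\[
	[D,f]\quad(f\in\cM(\rho)),\qquad \mu_i=-\tfrac12[D,c_i]-\partial_i\quad(c_i=\rho_{ij}c^j)
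\]
are locally bounded. A \emph{remainder} is an $n$-odd invariant symmetric operator $Z:\cA H\to H$ with $Z\cA\subset\bL(H)$ and $\sup_k\norm{[Z,\phi_k]}<\infty$.
\end{definition}

Fix such data, and put $\VcA=\Cl_m\hot\Cl(\fg^*)\hot\cA$. The \emph{vertical Dirac operator} $D_v$ is the cubic Dirac operator on $H$; from here on, $\sigma$ and $W$ refer to $D_v$. We write $D-Z$ for the closure of this operator from $\cD$. The \emph{horizontal Dirac operator} $D_h$ is the closure of $D-Z-D_v$ from $\cD$.

\begin{lemma}\label{lem:lip}
The algebra $\VcA$ preserves $\cD$. For $a\in\cA$ and $\omega\in\VcA$, the operators $[D-Z,a]$ and $[D_h,\omega]$ are bounded on $\cD$.
\end{lemma}

\begin{proof}
Since $aZ\subset(Za^*)^*$, the operator $[Z,a]$ is bounded. Hence so is $[D-Z,a]$, and so is $[D_h,a]$ by Proposition~\ref{prop:vertical}.

Let $y$ be an element of $\Cl_m$, an element of $\cM(\rho)$, or some $c_i$. Then $y$ preserves $\cD$ and supercommutes with $\cA$, so $[Z,y]$ is locally bounded. In the first two cases, $[D-D_v,y]$ equals $0$ and $[D,y]$ respectively. In the third, it equals $-2\mu_i$ up to a bounded operator, because $[D_v,c_i]+2\partial_i$ is bounded. By the Leibniz rule, $[D_h,y]$ is locally bounded for all $y$ in the algebra generated by these elements, which contains $\Cl_m\hot\Cl(\fg^*)$. For such $y$, the operator $[D_h,ya]=[D_h,y]a+\gamma(y)[D_h,a]$ is bounded.
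\end{proof}

The next proof combines the usual cut-off argument for complete spaces (cf.\ \cite{MR,vdD1}) with the isotypic decomposition, as in \cite{FR,CM}.

\begin{proposition}\label{prop:horizontal}
The data $(\cA,H,D-Z;U)$ form a complete $G$-spectral triple with $\Dom(D-Z)\cap\cA H=\cD$. The operator $D_h$ is $n$-odd, invariant, and self-adjoint, with
\begin{equation}\label{eq:blocks}
	D_h=\bigoplus_\pi\bigl((D-Z)|_{H_\pi}-D_v|_{H_\pi}\bigr).
\end{equation}
Moreover, $\VcA\subset\Lip(D_h)$ and $\sup_k\norm{[D_h,\phi_k]}<\infty$.
\end{proposition}

\begin{proof}
Let $L_0=(D-Z)|_\cD$. If $\eta\in\Dom L_0^*\cap\cA H$, then $\ip{D\xi}{\eta}=\ip{\xi}{L_0^*\eta+Z\eta}$ for all $\xi$ in the core $\cD$ of $D$. Hence
\begin{equation}\label{eq:domain}
	\Dom L_0^*\cap\cA H=\cD.
\end{equation}
The commutators $K_k=[L_0,\phi_k]$ are uniformly bounded. Taking adjoints, for $\eta\in\Dom L_0^*$ we get $\phi_k\eta\in\Dom L_0^*$ and $L_0^*\phi_k\eta=\phi_kL_0^*\eta-K_k^*\eta$. Thus $\phi_k\eta\in\cD$ by \eqref{eq:domain}, and $\eta\in\Dom(D-Z)$ by \eqref{eq:weak}. So $D-Z$ is self-adjoint, and $\cA\subset\Lip(D-Z)$ by Lemma~\ref{lem:lip}. The closed operator $(D+\iu)\phi_k(D-Z+\iu)^{-1}$ is everywhere defined, hence bounded. Therefore $a\phi_k(D-Z+\iu)^{-1}$ is compact for $a\in\cA$, and so is its limit $a(D-Z+\iu)^{-1}$.

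Let $L$ be the right-hand side of \eqref{eq:blocks}. It is self-adjoint, since $D_v|_{H_\pi}$ is bounded, and it extends $D_h$. If $\xi$ lies in its core $\Dom(D-Z)\cap H^\alg$, then $\phi_k\xi\in\cD$, and $D_h\phi_k\xi=\phi_kL\xi+K_k\xi$ is bounded in $k$. By \eqref{eq:weak}, $\xi\in\Dom D_h$, so $D_h=L$. The last claims follow from Lemma~\ref{lem:lip} and $[D_h,\phi_k]=K_k$.
\end{proof}

\subsection{The basic spectral triple and the connection}

\begin{definition}[{cf.\ \'Ca\'ci\'c--Mesland~\cite[Def.~2.37]{CM}}]\label{def:principal}
The $G$-spectral triple $(\cA,H,D;U)$ is \emph{principal} with respect to $(\rho,c)$ and $Z$ if:
\begin{enumerate}
\item[(P1)] $\cB=(\VcA)^G$ is dense in $B$;
\item[(P2)] $\VA\cdot H^G$ is dense in $H$, and no non-zero element of $\VA$ annihilates $H^G$;
\item[(P3)] $[D_h,\VcA]$ is contained in the norm closure of $\VA\cdot[D_h,\cB]$.
\end{enumerate}
\end{definition}

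\begin{remark}
Definitions~\ref{def:geometry} and~\ref{def:principal} omit some requirements of~\cite{CM} that we do not need: uniform bounds on the commutators of $[D,f]$ and $\mu_i$ with $\phi_k$, supercommutation of $[D,f]$, $\mu_i$, and $Z$ with $\cM(\rho)$, and an analogue of (P3) for $\cA$. That $c(\fg^*)$ supercommutes with $A$ is implicit in~\cite{CM}, where it is needed for $\VA$ to act on $H$. Thus every principal $G$-spectral triple of~\cite{CM} is principal in our sense.
\end{remark}

Assume (P1)--(P3) from now on. Let $T=D_h|_{H^G}$, which is the operator $D^G[Z]$ of~\cite{CM}.

\begin{proposition}\label{prop:basic}
The triple $(\cB,H^G,T)$ is a complete $(n-m)$-multigraded spectral triple for $B$. Multiplication $M(\omega\otimes\xi)=\omega\xi$ defines an equivariant unitary $M:X\hot_BH^G\to H$ that intertwines the actions of $\VA$ and $\Cl_{n-m}$ and satisfies $M(S\hot1)M^*=D_v$.
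\end{proposition}

\begin{proof}
By \eqref{eq:blocks}, $T$ is a bounded perturbation of $(D-Z)|_{H^G}$. Hence $\phi_k(T+\iu)^{-1}$ is compact, and so is $b(T+\iu)^{-1}$ for every $b=\lim_kb\phi_k$ in $B$. The other axioms follow from Proposition~\ref{prop:horizontal}, (P1), (P2), and Remark~\ref{rem:faithful}.

For $x,y\in\VA$, the inner product $\ip{x}{y}\in B$ acts on $H^G$ as $Px^*yP$. So $M$ is isometric, and it is onto by (P2). It intertwines the actions of $G$, of $\VA$ and its multipliers, and of $\Cl_{n-m}$, whose generators $e$ act by $e(x\otimes\xi)=\gamma(x)\otimes e\xi$. By \eqref{eq:sigma} and \eqref{eq:F}, it therefore carries $F_{S\hot1}=F_S\hot1$ to $F_{D_v}$, and hence $S\hot1$ to $D_v$.
\end{proof}

By Lemma~\ref{lem:haagerup}, $X\hot^h_B\Omega^1_T$ is a norm-closed space of operators $H^G\to X\hot_BH^G$. Condition (P3) then hands us the connection directly.

\begin{proposition}\label{prop:connection}
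The formula $M\nabla(\omega)=[D_h,\omega]|_{H^G}$ defines an equivariant Hermitian connection $\nabla:\VcA\to X\hot^h_B\Omega^1_T$, and $M(1\hot_\nabla T)M^*$ is the closure of the restriction of $D_h$ to $\VcA\cdot\Dom T$.
\end{proposition}

\begin{proof}
For $x\in\VA$ and $b\in\cB$, the restriction of $x[D_h,b]$ to $H^G$ is the norm limit of $M(x\otimes\phi_k[T,b])$. By (P3), $M^*[D_h,\omega]|_{H^G}$ therefore lies in $X\hot^h_B\Omega^1_T$. The map $\nabla$ is odd and equivariant because $D_h$ is odd and invariant. The identities \eqref{eq:connection} are, respectively, the restriction and the compression to $H^G$ of
\begin{align*}
	[D_h,xb]&=[D_h,x]b+\gamma(x)[D_h,b],\\
	[D_h,x^*y]&=\gamma(x)^*[D_h,y]-[D_h,\gamma(x)]^*y.
\end{align*}
Finally, $\gamma(\omega)T\xi+[D_h,\omega]\xi=D_h\omega\xi$ for $\xi\in\Dom T$.
\end{proof}

To identify this closure, we use the standard device of local units and a Neumann series. This step plays no part in computing the Kasparov product.

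\begin{lemma}\label{lem:core}
The subspace $\cA\cdot\Dom T$ is a core for $D_h$.
\end{lemma}

\begin{proof}
Let $\cG$ be its closure in the graph norm, and let $\cL\subset\Lip(D_h)$ be the closed unital subalgebra of operators that preserve $\cG$. It contains $\cA$, and it contains each $P_\pi$ because $\cG$ is closed and $G$-invariant. For $f\in C_c^\infty(0,\infty)$, Fourier inversion and the bound $\norm{[D_h,\exp(\iu s\phi_k)]}\leq\lvert s\rvert\,\norm{[D_h,\phi_k]}$ show that the $f(\phi_k)$ form a bounded sequence in $\cL$.

Choose $f,h\in C_c^\infty(0,\infty)$ with $f(1)=1$ and $hf=f$. Let $\xi\in\Dom D_h\cap H_\pi$, fix $k$, and put $\eta=f(\phi_k)\xi$. By Lemma~\ref{lem:free}, there is $y\in\cA P\cA$ such that $r=h(\phi_k)P_\pi-y\in\cL$ has operator norm less than $1$. Since $h(\phi_k)P_\pi\eta=\eta$, we have $\eta=y\eta+r\eta$, and hence
\[
	\eta=(1+r+\dots+r^{N-1})y\eta+r^N\eta.
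\]
The first term lies in $\cG$, because $y\eta\in\cA\cdot\Dom T$. The second tends to $0$ in the graph norm, because $\norm{[D_h,r^N]}\leq N\norm{r}^{N-1}\norm{[D_h,r]}$. Thus $f(\phi_k)\xi\in\cG$. As $\phi_k\to1$ strongly, $f(\phi_k)\xi\to\xi$, so $\xi\in\cG$ by \eqref{eq:weak}. Such vectors $\xi$ span a core.
\end{proof}

\subsection{The factorisation}

Everything we need about the interaction of $D_v$ and $D_h$ follows from one observation. The operator $\phi_k$ commutes with $\sigma$ and $R$, and
\begin{equation}\label{eq:key}
	\sigma\phi_k=(c^i\phi_k)(\partial_iR)+(t\phi_k)R\in\Lip(D_h),
\end{equation}
since $c^i\phi_k$ and $t\phi_k$ lie in $\VcA$, while $\partial_iR$ and $R$ commute with $D_h$.

\begin{lemma}\label{lem:form}
For all $k$ and $\varepsilon>0$ there is a constant $C$ such that, for $\xi\in\Dom D_v\cap\Dom D_h$,
\[
	2\,\lvert\re\ip{D_v\phi_k\xi}{D_h\phi_k\xi}\rvert\leq\varepsilon\norm{D_v\phi_k\xi}^2+C\norm{\xi}^2.
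\]
\end{lemma}

\begin{proof}
The series $\sum_\pi P_\pi\xi$ converges in both graph norms, so we may assume $\xi\in H^\alg$. Put $\eta=\phi_k\xi$ and $\zeta=R^{-1}\eta$, so that $D_v\eta=\sigma\zeta$. By \eqref{eq:key}, the operator $K=[D_h,\sigma\phi_k]+\sigma[D_h,\phi_k]$ is bounded, and since $R$ commutes with $\sigma$ and $D_h$,
\[
	2\re\ip{D_v\eta}{D_h\eta}=\ip{\zeta}{(\sigma D_h+D_h\sigma)\eta}=\ip{\zeta}{K\xi}.
\]
Now $\norm{\zeta}^2\leq\norm{W^{-1}}\ip{\zeta}{W\zeta}=\norm{W^{-1}}(\norm{\eta}^2+\norm{D_v\eta}^2)$. The claim follows from the Cauchy--Schwarz and Young inequalities.
\end{proof}

\begin{proposition}\label{prop:product}
If $L$ is $D$ or $D-Z$, then $[L]=[S]\hot_B[T]$ in $KK^G_n(A,\bC)$.
\end{proposition}

\begin{proof}
By definition, the product is formed over $\Cl_{n-m}\hot B$ with first factor $(\Cl_{n-m}\hot X,1\hot F_S)$. By Proposition~\ref{prop:basic}, the tensor product of this module with $H^G$ is $H$, on which the first operator becomes $F_{D_v}$. We check the two conditions of Theorem~\ref{thm:CS} for $F_L$.

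\emph{The connection condition.} Since $\Cl_{n-m}$ supercommutes with $F_L$ and $\VcA$ is dense in $X$, it suffices to consider homogeneous $\omega\in\VcA$. Its creation operator is $y=\omega|_{H^G}$, which maps $\Dom T\subset\Dom(D-Z)$ into $\cD$ by Proposition~\ref{prop:horizontal}. For $\xi\in\Dom T$ we have $\partial_i\xi=0$, so
\[
	(D-Z)\omega\xi-\gamma(\omega)T\xi=\bigl([D_h,\omega]+c^i\partial_i(\omega)+t\omega\bigr)\xi.
\]
The operator on the right is bounded, and so is $Z\omega$. Taking adjoints as well, we find that $\tilde y=\begin{psmallmatrix}0&y\\y^*&0\end{psmallmatrix}$ lies in $\Lip(L\oplus T)$. Moreover, $\tilde y(L\oplus T+\iu)^{-1}$ is compact, because $y\phi_k\to y$ and $y^*\phi_k\to y^*$ in norm. By Theorem~\ref{thm:BJ} for the algebra generated by $\tilde y$, the operator $[F_L\oplus F_T,\tilde y]$ is compact. (This matrix argument is as in~\cite{Ku}.)

\emph{The positivity condition.} Let $q$ be a real polynomial that is positive on the spectrum of $W$. Put $Q=\sigma q(W)$, $N=2\deg q+1$, and $Q_k=Q\phi_k^N$. The odd self-adjoint operator $Q_k$ is a polynomial in $\sigma\phi_k$, $R$, and $\phi_k$, so it lies in $\Lip(D_h)$ by \eqref{eq:key}. For $\xi\in\cD$,
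\begin{align*}
	\ip{D_v\xi}{Q_k\xi}&=\sum_\pi(1+\lambda_\pi)^{1/2}\ip{P_\pi\xi}{\sigma^2q(W)\phi_k^NP_\pi\xi}\geq0,\\
	2\re\ip{D_h\xi}{Q_k\xi}&=\ip{\xi}{[D_h,Q_k]\xi},\\
	\ip{Z\xi}{Q_k\xi}&=\ip{\xi}{(Z\phi_k^N)Q\xi}.
\end{align*}
The last two forms are bounded, so $2\re\ip{L\xi}{Q_k\xi}\geq-C\norm{\xi}^2$ on the core $\cD$ of $L$, for some $C$ depending on $q$ and $k$. By Lemma~\ref{lem:positive}, $[F_L,Q_k]\geq-C(1+L^2)^{-1/2}$. Hence $a[F_L,Q_k]a^*$ is positive modulo compact operators for every $a\in\Cl_n\hot A$.

Since $[F_L,\phi_k]$ is compact, the same is true of $a[F_L,Q]\phi_k^Na^*$. The positive cone of the Calkin algebra is closed, so letting $k\to\infty$ shows that it is true of $a[F_L,Q]a^*$. Finally, as $W$ is invertible, the Weierstrass theorem lets us choose $q$ with $q(W)$ arbitrarily close to $W^{-1/2}$. By \eqref{eq:F}, $a[F_L,F_{D_v}]a^*$ is positive modulo compact operators.
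\end{proof}

We can now assemble the factorisation theorem.

\begin{theorem}[{\'Ca\'ci\'c--Mesland~\cite[Thms.~2.44 and 2.9]{CM}}]\label{thm:main}
Let $(A,\alpha)$ be a principal $G$-$C^*$-algebra, and let $(\cA,H,D;U)$ be a complete $n$-multigraded $G$-spectral triple for it that is principal with respect to $(\rho,c)$ and $Z$. Then $(\cA,X,S,\nabla)$ is a $G$-correspondence from $(\cA,H,D;U)$ to $(\cB,H^G,T)$. The multiplication map $M:X\hot_BH^G\to H$ is an equivariant unitary of $\VA$-modules, and
\[
	M(S\hot1)M^*=D_v,\qquad M(1\hot_\nabla T)M^*=D_h,\qquad M\nabla(\omega)=[D_h,\omega]|_{H^G}
\]
for all $\omega\in\VcA$. The closure of $S\hot1+1\hot_\nabla T$ is $M^*(D-Z)M$, so that $M$ implements a constructive factorisation
\[
	(\cA,H,D-Z;U)\cong(\cA,X,S,\nabla)\hot_\cB(\cB,H^G,T).
\]
Moreover, $[D]=[D-Z]=[S]\hot_B[T]$ in $KK^G_n(A,\bC)$.
\end{theorem}

\begin{proof}
The properties of $M$ and the three identities are Propositions~\ref{prop:basic} and~\ref{prop:connection} and Lemma~\ref{lem:core}. Identify $X\hot_BH^G$ with $H$, so that $\cN=\Dom D_v\cap\Dom D_h$. This space contains $\cD$ and is preserved by $\cA$.

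Condition (C1) follows from Proposition~\ref{prop:cycle}. Condition (C2) follows from Proposition~\ref{prop:connection} and $\VcA\subset X^1=\Dom S$. Condition (C3) is Lemma~\ref{lem:form}. For (C4), note that $\Dom D\cap\phi_kH\subset\cD\subset\Dom D\cap\cN$. The operator $Y=D-D_v-D_h$ agrees with $Z$ on $\cD$, so $Ya\subset Za$ is bounded, and $[Y,\phi_k]=[D,\phi_k]-[D_h,\phi_k]$ is bounded uniformly in $k$.

The operator $D_v+D_h$ on $\cN$ is a symmetric extension of the essentially self-adjoint operator $(D-Z)|_\cD$, so its closure is $D-Z$. The last claim is Proposition~\ref{prop:product}.
\end{proof}

\begin{remark}
The connection of~\cite{CM} is $\nabla_h(\omega)=\sum_jx_j\otimes Px_j^*[D_h,\omega]P$, where $\{x_j\}\subset\VA$ is a frame for $X$. Since $\sum_jx_jPx_j^*=1$ strongly on $H$, Lemma~\ref{lem:haagerup} shows that $\nabla_h=\nabla$. Our third identity is written in~\cite{CM} as $M\nabla_h(\omega)M^*=[D_h,\omega]$; we have made explicit that $\nabla(\omega)$ is defined on $H^G$. On all of $H$, the second identity gives $M[1\hot_\nabla T,\omega\hot1]M^*=[D_h,\omega]$.
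\end{remark}

\section{Outlook}

The precise form of Kostant's cubic term was never used. The proof applies unchanged if $t$ is any odd invariant self-adjoint element of the algebra generated by $\cM(\rho)$ and $c(\fg^*)$, provided that (P3) holds for the resulting $D_h$. What the proof does rely on is the commutation of $R$ and $\partial_iR$ with $D_h$. A general Riemannian submersion offers no such operators, so in that setting our argument does not replace the criteria of~\cite{KS,vdD2}.

\appendix

\section{Bounded transforms and the Kasparov product}

We quote the following two results.

\begin{theorem}[Baaj--Julg~\cite{BJ}]\label{thm:BJ}
Let $L$ be an odd self-adjoint regular operator on a countably generated Hilbert module, and let $\cA\subset\Lip(L)$ be a graded $*$-subalgebra with $a(L+\iu)^{-1}$ compact for all $a\in\cA$. Then $[F_L,a]$ and $a(1-F_L^2)$ are compact for all $a$ in the norm closure of $\cA$.
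\end{theorem}

\begin{theorem}[{Connes--Skandalis~\cite[Thm.~A.3]{CS}, Kasparov~\cite[\S2]{Kas}}]\label{thm:CS}
Let $A_1$ and $B_1$ be separable $G$-$C^*$-algebras. Let $(E,F_1)$, $(H_0,F_2)$, and $(E\hot_{B_1}H_0,F)$ be equivariant Kasparov modules for $(A_1,B_1)$, $(B_1,\bC)$, and $(A_1,\bC)$, with invariant self-adjoint operators. The third represents the Kasparov product of the first two if:
\begin{enumerate}
\item for each $x\in E$, with creation operator $y:\xi\mapsto x\otimes\xi$, the supercommutator of $F\oplus F_2$ with $\begin{psmallmatrix}0&y\\y^*&0\end{psmallmatrix}$ is compact;
\item for each $a\in A_1$, the operator $a[F,F_1\hot1]a^*$ is positive modulo compact operators.
\end{enumerate}
\end{theorem}

The next lemma is the resolvent computation of Baaj--Julg~\cite{BJ} and Kucerovsky~\cite{Ku} in the easy case where one of the two operators is bounded.

\begin{lemma}\label{lem:positive}
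Let $L$ and $Q$ be odd self-adjoint operators on a Hilbert space, with $Q$ bounded. If $2\re\ip{L\eta}{Q\eta}\geq-C\norm{\eta}^2$ for $\eta$ in a core of $L$, then $[F_L,Q]\geq-C(1+L^2)^{-1/2}$.
\end{lemma}

\begin{proof}
The hypothesis extends to $\Dom L$ by continuity. For $s\geq0$, put $r_\pm=(L\pm\iu\sqrt{1+s^2})^{-1}$, so that $r_\pm^*=r_\mp$. If $\eta=r_\pm\xi$, then $\re\ip{\xi}{Q\eta}=\re\ip{L\eta}{Q\eta}$, since $\ip{\eta}{Q\eta}$ is real. Hence
\[
	Qr_\pm+r_\mp Q\geq-Cr_\mp r_\pm=-C(1+s^2+L^2)^{-1}.
\]
Add these two inequalities and integrate over $s$, using the strongly convergent integrals $\int_0^\infty(r_++r_-)\,\du s=\pi F_L$ and $\int_0^\infty2(1+s^2+L^2)^{-1}\du s=\pi(1+L^2)^{-1/2}$.
\end{proof}

\section{Haagerup tensors as operators}\label{app:haagerup}

Let $X$ be a Hilbert $B$-module, let $B$ be represented on a Hilbert space $H_0$, and let $\Omega\subset\bL(H_0)$ be a closed left $B$-submodule. Write $u\in X\otimes^\alg_B\Omega$ as $x\otimes w=\sum_jx_j\otimes w_j$, with $x$ a row and $w$ a column, and let $\Gamma=(\ip{x_i}{x_j})$ be the Gram matrix of $x$. The Haagerup seminorm $\norm{u}_h$ is the infimum of $\norm{\Gamma}^{1/2}\norm{w}$ over all such expressions, and $X\hot^h_B\Omega$ is the separated completion. The following is a form of Blecher's identification of Haagerup and interior tensor products~\cite{Blecher}.

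\begin{lemma}\label{lem:haagerup}
The formula $\iota(x\otimes w)\xi=x\otimes w\xi$ defines an isometry $\iota:X\hot^h_B\Omega\to\bL(H_0,X\hot_BH_0)$.
\end{lemma}

\begin{proof}
We have $\iota(u)^*\iota(u)=w^*\Gamma w$, so $\norm{\iota(u)}\leq\norm{u}_h$. For $\varepsilon>0$, balancing over the unitisation of $B$ gives
\[
	u=x(\Gamma+\varepsilon)^{-1/2}\otimes(\Gamma+\varepsilon)^{1/2}w.
\]
The new row has Gram matrix $\Gamma(\Gamma+\varepsilon)^{-1}\leq1$, so $\norm{u}_h^2\leq\norm{w^*\Gamma w+\varepsilon w^*w}$. Let $\varepsilon\to0$.
\end{proof}

\end{document}
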